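\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\SO}{\mathcal{O}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\SL}{\operatorname{SL}}

\title{An elementary proof of the GIT characterization\\
of the Harder-Narasimhan filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This note concerns two answers to the question of how best to destabilize an
unstable torsion free sheaf. One is the Harder-Narasimhan filtration. The other
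is the $1$-parameter subgroup that Kempf \cite{Ke} attaches to an unstable point
in Geometric Invariant Theory (GIT). The main theorem of Zamora's thesis
\cite{Za}, obtained jointly with G\'omez and Sols \cite{GSZ}, says that the two
answers agree. We give a short proof which uses no boundedness theorem and no
result from the construction of moduli spaces.

\subsection*{The correspondence}

Throughout, $X$ is a smooth complex projective variety with an ample line bundle
$\SO_X(1)$, and all sheaves are coherent. We write $P_G$ for the Hilbert
polynomial of a sheaf $G$, and $p_G=P_G/\rk G$ if $G$ is nonzero and torsion
free. Polynomials are ordered by their values at large integers. Such a $G$ is
\emph{semistable} if $p_F\le p_G$ for all $0\ne F\subset G$, and \emph{unstable}
otherwise. The \emph{Harder-Narasimhan filtration} of a torsion free sheaf $E$
is the chain
\[
0=E_0\subsetneq E_1\subsetneq\cdots\subsetneq E_t\subsetneq E_{t+1}=E
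\]
whose quotients $E^i=E_i/E_{i-1}$ are torsion free and semistable, with
$p_{E^1}>\cdots>p_{E^{t+1}}$. We put $r=\rk E$, $P=P_E$, $r^i=\rk E^i$ and
$P^i=P_{E^i}$.

For large $m$, Gieseker \cite{Gi} associates with $E$ a point of a projective
space acted on by $\SL(V)$, where $V=H^0(E(m))$. The normalized Hilbert-Mumford
weight of this point is a function on the weighted filtrations of $V$, the
\emph{Kempf function} (Definition \ref{kempf}). The filtration maximizing it
generates a chain of subsheaves of $E$, the \emph{$m$-Kempf filtration}. The
following statement contains Theorems 2.1.6 and 2.1.7 of \cite{Za}.

\begin{thm}\label{main}
Let $E$ be an unstable torsion free sheaf on $X$. There is an integer $m'$ such
that, for every $m\ge m'$, the Kempf function of $V=H^0(E(m))$ has a positive
maximum. Up to rescaling the weights, it is attained only at the filtration and
weights
\[
V_i=H^0(E_i(m)),\qquad v_i=\frac{r^i}{P^i(m)}-\frac{r}{P(m)}
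\qquad(1\le i\le t+1),
\]
and $V_i$ generates $E_i(m)$. In particular, for $m\ge m'$ the $m$-Kempf
filtration of $E$ does not depend on $m$ and is the Harder-Narasimhan
filtration.
\end{thm}

The difficulty is one of uniformity. Semistability of $E^i$ gives
$h^0(F(m))\le \rk F\cdot p_{E^i}(m)$ for each $F\subset E^i$ once $m$ is large,
but one threshold is needed for all $F$. We obtain it from a combinatorial fact
about monomials, which implies that in any sequence of subsheaves of a fixed
sheaf, some term has at least as many sections as some later term in every
positive twist (Section \ref{hilbert}). The uniform bound gives an inequality
for the subspaces of $V$ (Section \ref{properties}), and the Cauchy-Schwarz
inequality finishes the proof (Section \ref{proof}). We assume only Hilbert's
basis theorem and Serre's basic theorems on ample line bundles.

\subsection*{Earlier work}

The proof in \cite{GSZ,Za} starts from Kempf's theorem and the Gieseker-Maruyama
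comparison of stability with GIT stability. It describes the maximizer by a
convex envelope, bounds the slopes of its terms by the Le Potier-Simpson
estimate, deduces boundedness and uniform regularity, and then shows that the
filtration stabilizes. Hoskins and Kirwan \cite{HK} (see also \cite{Ho}) treat
Simpson's embedding in the opposite direction, which is also ours: they start
from the Harder-Narasimhan filtration and show that it is optimal. They rely on
Simpson's construction \cite{Si} and on the structure of the unstable GIT
strata. A related approach through \cite{RR}, suggested by a referee, is
mentioned in \cite{GSZ}. Each of these routes draws its uniformity from
boundedness theory.

The ingredients used here have the following origins. Lemma \ref{lower} is
Maclagan's theorem \cite{Mac}. We prove it by the minimal bad sequence argument
of Nash-Williams \cite{NW}, a version of which was applied to the same statement
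by Aschenbrenner and Pong \cite{AP}. Its consequence for Hilbert functions of
graded algebras is known \cite{AP,CJS}. For a semistable sheaf, the inequality
of Theorem \ref{uniform} is part of the Le Potier-Simpson theorem
\cite[Theorem 4.4.1]{HL}. Sections \ref{properties} and \ref{proof} carry out,
in our case, the general principle that Harder-Narasimhan filtrations maximize a
normalized weight; see Bruasse and Teleman \cite{BT} and especially Cornut
\cite[\S2]{Co}, who proves the analogue of the first inequality in \eqref{chain}
for modular lattices. Our contribution is to derive Theorem \ref{uniform} from
Maclagan's theorem, a step we have not seen elsewhere, and so to make the whole
proof elementary.

As in \cite{Za}, the integer $m'$ depends on $E$, and the existence of the
Harder-Narasimhan filtration need not be assumed (Remark \ref{existence}). The
argument gives no explicit value of $m'$. We do not treat the variants for
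sheaves with additional structure and for quivers which are also studied in
\cite{Za}.

\section{Gieseker's point and the Kempf function}

We set up the notation, following \cite[\S2.1.1]{Za}. Take $m$ such that $E(m)$
is globally generated and $V=H^0(E(m))$ has dimension $P(m)$. Gieseker's point
is the class $\overline Q$, up to scalars, of the map
\[
Q:\textstyle\bigwedge^rV\longrightarrow H^0\big((\det E)(rm)\big).
\]
For a subspace $W\subset V$, let $E_W$ be the image of
$W\otimes\SO_X(-m)\to E$, and put $r(W)=\rk E_W$.

A \emph{weighted filtration} $(W_\bullet,n_\bullet)$ of $V$ consists of a chain
$0=W_0\subsetneq W_1\subsetneq\cdots\subsetneq W_{s+1}=V$, with $s\ge1$, and
positive rational numbers $n_1,\dots,n_s$. In place of the $n_j$ one can give
rational \emph{weights} $\Gamma_1<\cdots<\Gamma_{s+1}$ with
$\sum_j\Gamma_j\dim(W_j/W_{j-1})=0$, the relation being
$n_j=(\Gamma_{j+1}-\Gamma_j)/\dim V$.

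Call a basis $\BB$ of $V$ \emph{adapted} to $W_\bullet$ if every $W_j$ is
spanned by a subset of $\BB$. The weighted filtration is then encoded by the
vector $\Gamma\in\RR^{\BB}$ with $\Gamma(e)=\Gamma_j$ for
$e\in W_j\setminus W_{j-1}$: the $W_j$ are the spans of the sublevel sets of
$\Gamma$. We give $\RR^\BB$ the standard inner product, and write $\one_W$ for
the indicator function of $\BB\cap W$. Then
\begin{equation}\label{gamma}
\Gamma=\sum_{j=1}^s n_j\big(\dim W_j\cdot\one_V-\dim V\cdot\one_{W_j}\big),
\end{equation}
since the two sides have the same jumps and both have coordinate sum zero.

When $\Gamma$ is integral, it defines the $1$-parameter subgroup
$e\mapsto z^{\Gamma(e)}e$ of $\SL(V)$, and every nontrivial $1$-parameter
subgroup arises in this way. Its Hilbert-Mumford weight at $\overline Q$ is the
least value of $\sum_{e\in I}\Gamma(e)$, over the subsets $I\subset\BB$ that
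form a basis of the generic fibre of $E(m)$. By \eqref{gamma}, this sum equals
$\sum_jn_j(r\dim W_j-|I\cap W_j|\dim V)$. We always have
$|I\cap W_j|\le r(W_j)$, and equality holds for all $j$ if $I$ is built by
taking a maximal generically independent subset of $\BB\cap W_1$, extending it
to one of $\BB\cap W_2$, and so on. The weight is therefore given by Gieseker's
formula
\begin{equation}\label{mu}
\mu(\overline Q,W_\bullet,n_\bullet)
=\sum_{j=1}^sn_j\big(r\dim W_j-r(W_j)\dim V\big).
\end{equation}

\begin{dfn}\label{kempf}
The \emph{Kempf function} is
\[
K(W_\bullet,n_\bullet)=\frac{\mu(\overline Q,W_\bullet,n_\bullet)}{\|\Gamma\|},
\qquad\text{where}\quad
\|\Gamma\|^2=\sum_{j=1}^{s+1}\Gamma_j^2\dim(W_j/W_{j-1}).
\]
If $(W_\bullet,n_\bullet)$ maximizes $K$, the subsheaves $E_{W_j}$ form the
\emph{$m$-Kempf filtration} of $E$.
\end{dfn}

We will not need Kempf's theorem on the existence and uniqueness of the
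maximizer, since both come out of the proof.

\section{Results on Hilbert functions}\label{hilbert}

The aim of this section is the following uniform bound.

\begin{thm}\label{uniform}
Let $G$ be a nonzero torsion free sheaf. There are a nonzero subsheaf
$G'\subset G$ and an integer $m_0$ such that
\[
h^0(F(m))\le\rk F\cdot p_{G'}(m)
\qquad\text{for all $F\subset G$ and all $m\ge m_0$.}
\]
If $G$ is semistable, one can take $G'=G$.
\end{thm}

Two lemmas prepare the proof. Order $\NN^N$ coordinatewise, and call
$D\subset\NN^N$ a \emph{lower set} if $a\le b\in D$ implies $a\in D$.

\begin{lem}[Maclagan]\label{lower}
For any infinite sequence $D_1,D_2,\dots$ of lower sets of $\NN^N$, there are
$i<j$ with $D_i\subset D_j$.
\end{lem}

\begin{proof}
A \emph{box} is a set $\{a\in\NN^N: a_k<b_k\text{ for all }k\}$, with
$b_k\in\NN\cup\{\infty\}$. Every sequence in $\NN\cup\{\infty\}$ has a
nondecreasing subsequence, so the same is true of every sequence of boxes.

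Every lower set $D$ is a finite union of boxes. Indeed, its complement is the
set of exponents of a monomial ideal, which has finitely many monomial
generators $x^u$. Thus $D=\bigcap_u\bigcup_k\{a:a_k<u_k\}$, and we distribute
the intersection over the unions. Let $\ell(D)$ be the least number of boxes
needed.

Call an infinite sequence of lower sets \emph{bad} if it violates the lemma, and
suppose that one exists. Choose $D_1,D_2,\dots$ in turn, so that $D_1,\dots,D_i$
begins some bad sequence and $\ell(D_i)$ is as small as this allows. The
resulting sequence is bad, so no $D_i$ is empty. Write $D_i=D_i'\cup B_i$, where
$B_i$ is a box and $D_i'$ is a lower set with $\ell(D_i')<\ell(D_i)$. Pick
$i_1<i_2<\cdots$ with $B_{i_1}\subset B_{i_2}\subset\cdots$. Then
\[
D_1,\ \dots,\ D_{i_1-1},\ D'_{i_1},\ D'_{i_2},\ \dots
\]
is also bad: $D_i\subset D'_{i_l}$ with $i<i_1$ would give $D_i\subset D_{i_l}$,
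and $D'_{i_k}\subset D'_{i_l}$ with $k<l$ would give $D_{i_k}\subset D_{i_l}$.
This contradicts the choice of $D_{i_1}$.
\end{proof}

\begin{lem}\label{sequence}
For any infinite sequence $F_1,F_2,\dots$ of subsheaves of a sheaf $G$, there
are $i<j$ such that $h^0(F_i(m))\ge h^0(F_j(m))$ for all $m\ge1$.
\end{lem}

\begin{proof}
As $\SO_X(1)$ is ample, $R=\bigoplus_{m\ge0}H^0(\SO_X(m))$ is a finitely
generated algebra and $M=\bigoplus_{m\ge1}H^0(G(m))$ is a finitely generated
$R$-module \cite[Tag 0B5T]{St}. Make $S=R\oplus M$ a graded algebra by setting
$M\cdot M=0$. It is generated by homogeneous elements $x_1,\dots,x_N$ of
positive degree, and each $F\subset G$ gives a homogeneous ideal
$I_F=\bigoplus_{m\ge1}H^0(F(m))$ of $S$.

Give $a\in\NN^N$ the degree $\sum_ka_k\deg x_k$. List the finitely many
exponents of degree $m$ in lexicographic order, and discard $a$ whenever $x^a$
is, modulo $I_F$, a linear combination of the $x^b$ with $b$ earlier in the
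list. The exponents that remain give a basis of $(S/I_F)_m$, so for $m\ge1$
their number is $\dim S_m-h^0(F(m))$.

Let $D(F)$ be the set of remaining exponents of all degrees. If $a$ is
discarded, then so is $a+c$ for every $c\in\NN^N$, as one sees by multiplying
the relation by $x^c$. Hence $D(F)$ is a lower set. Lemma \ref{lower} gives
$i<j$ with $D(F_i)\subset D(F_j)$, and we count the elements of degree $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Suppose that no pair $(G',m_0)$ works. We construct nonzero subsheaves
$F_1=G,F_2,F_3,\dots$ as follows. Given $F_1,\dots,F_{j-1}$, let $G'$ be one of
them for which $p_{G'}$ is largest. For all large $m$ we have
$h^0(F_i(m))/\rk F_i\le p_{G'}(m)$ for every $i<j$. By assumption, the bound of
the theorem fails for arbitrarily large $m$. So there are $m_j\ge1$ and
$F_j\subset G$, necessarily nonzero and hence of positive rank, with
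\[
\frac{h^0(F_j(m_j))}{\rk F_j}>p_{G'}(m_j)\ge\frac{h^0(F_i(m_j))}{\rk F_i}
\qquad\text{for all }i<j .
\]
Infinitely many of the $F_j$ have the same rank, and they contradict Lemma
\ref{sequence}.

If $G$ is semistable, then $p_{G'}\le p_G$, so we may replace $G'$ by $G$ after
increasing $m_0$.
\end{proof}

\section{Properties of the Harder-Narasimhan filtration}\label{properties}

From now on $E$ is unstable, so that $t\ge1$. Choose $m'$ such that the
following hold for all $m\ge m'$ and all $i$:
\begin{enumerate}
\item[(a)] $E_i(m)$ is globally generated and $h^0(E_i(m))=P_{E_i}(m)$;
\item[(b)] $p_{E^1}(m)>\cdots>p_{E^{t+1}}(m)>0$;
\item[(c)] $h^0(F(m))\le\rk F\cdot P^i(m)/r^i$ for every $F\subset E^i$.
\end{enumerate}
This is possible by Serre's theorems, the definition of the filtration, and
Theorem \ref{uniform}, respectively.

Fix $m\ge m'$, and define $V_i$ and $v_i$ as in Theorem \ref{main}, with
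$V_0=0$. By (a), $E_{V_i}=E_i$ and $\dim(V_i/V_{i-1})=P^i(m)$. By (b), these
dimensions are positive and $v_1<\cdots<v_{t+1}$. Also
$\sum_iv_iP^i(m)=r-r=0$. Thus $V_\bullet$, with the weights $v_i$, is a weighted
filtration. For $W\subset V$, put $\gr^iW=(W\cap V_i)/(W\cap V_{i-1})$.

\begin{prop}\label{subspace}
Every subspace $W\subset V$ satisfies
\[
r\dim W-r(W)\dim V\ \le\ -\dim V\sum_{i=1}^{t+1}v_i\dim\gr^iW,
\]
with equality if $W$ is one of the $V_j$.
\end{prop}

\begin{proof}
Let $F=E_W$ and $F^i=(F\cap E_i)/(F\cap E_{i-1})\subset E^i$. The elements of
$W\cap V_i$ are sections of $(F\cap E_i)(m)$, and those which map to zero in
$H^0(F^i(m))$ form $W\cap V_{i-1}$. So $\gr^iW$ injects into $H^0(F^i(m))$, and
(c) gives
\[
\sum_i\frac{r^i}{P^i(m)}\dim\gr^iW\ \le\ \sum_i\rk F^i\ =\ r(W).
\]
For $W=V_j$ both sides equal $r^1+\cdots+r^j$. It remains to substitute
$r^i/P^i(m)=v_i+r/\dim V$ and to use $\sum_i\dim\gr^iW=\dim W$.
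\end{proof}

\section{Proof of Theorem \ref{main}: the two filtrations coincide}\label{proof}

Let $(W_\bullet,n_\bullet)$ be any weighted filtration of $V$. There is a basis
$\BB$ adapted to both $W_\bullet$ and $V_\bullet$. To see this, take ordered
bases $(w_a)$ and $(u_a)$ in which the $W_j$ and the $V_i$, respectively, are
spanned by initial segments. Subtract from each $w_a$ a combination of its
predecessors, so that the last nonzero $u$-coordinates of the $w_a$ occupy
distinct positions. The new basis is still adapted to $W_\bullet$, and exactly
$\dim V_i$ of its vectors lie in $V_i$.

Let $\Gamma$ and $v$ in $\RR^\BB$ be the vectors of the two weighted
filtrations. Then $(\one_V,v)=0$, and $\|v\|^2=\sum_iv_i^2P^i(m)$ is positive
and independent of $(W_\bullet,n_\bullet)$. Each $W_j\cap V_i$ is spanned by a
subset of $\BB$, so $(\one_{W_j},v)=\sum_iv_i\dim\gr^iW_j$. Applying in turn
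\eqref{mu} with Proposition \ref{subspace}, then \eqref{gamma}, and then the
Cauchy-Schwarz inequality, we get
\begin{equation}\label{chain}
\mu(\overline Q,W_\bullet,n_\bullet)\ \le\
-\dim V\sum_{j=1}^sn_j(\one_{W_j},v)\ =\ (\Gamma,v)\ \le\ \|\Gamma\|\,\|v\| .
\end{equation}
Hence $K(W_\bullet,n_\bullet)\le\|v\|$.

If $W_\bullet=V_\bullet$ and $\Gamma=v$, both inequalities in \eqref{chain} are
equalities. So the maximum of $K$ exists and equals $\|v\|>0$. Conversely, if
$K(W_\bullet,n_\bullet)=\|v\|$, then $(\Gamma,v)=\|\Gamma\|\,\|v\|$, so $\Gamma$
is a positive multiple of $v$. The two vectors then have the same sublevel sets.
Therefore $W_\bullet=V_\bullet$, and the weights are the $v_i$ up to rescaling.

Since $E_{V_i}=E_i$, the $m$-Kempf filtration of $E$ is $E_\bullet$ for every
$m\ge m'$. \qed

\begin{rem}\label{existence}
The argument also reproves that the Harder-Narasimhan filtration of $E$ exists
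and is unique. Theorem \ref{uniform} shows that $p_F$ attains a maximum on the
nonzero subsheaves $F\subset E$. Let $E_1$ be maximal under inclusion among the
subsheaves attaining it. Then $E_1$ is semistable. If
$E_1\subsetneq F\subset E$, then $p_F<p_{E_1}$, and so
\[
0<P_{F/E_1}<\rk(F/E_1)\cdot p_{E_1}.
\]
Thus $E/E_1$ is torsion free and $p_{F/E_1}<p_{E_1}$ for all such $F$. Existence
follows by induction on the rank. Uniqueness follows because Sections
\ref{properties} and \ref{proof} identify any filtration having the defining
properties with the $m$-Kempf filtration for large $m$.
\end{rem}

\begin{rem}
Smoothness of $X$ was used only to write $\det E$, and the characteristic played
no role. With $K$ defined through \eqref{mu}, Theorem \ref{main} and its proof
hold on any integral projective scheme over an algebraically closed field.
\end{rem}

\end{document}
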